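\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}

\title[Liouville property for the $p$-Laplacian on groups]{Liouville property for the $p$-Laplacian on non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furstenberg's theorem, that non-amenable groups always carry non-constant bounded harmonic functions, is shown to fail for the $p$-Laplacian whenever $p\neq2$. The counterexample is a finitely generated group with a symmetric, infinitely supported measure, and it does not depend on $p$. In contrast, the Kaimanovich--Vershik--Rosenblatt theorem and the classification of Choquet--Deny groups are extended to all $1<p<\infty$.
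\end{abstract}

\maketitle

\section{Introduction}
We decide which of the three basic theorems on the Liouville property of countable groups remain true for the nonlocal $p$-Laplacian.

The first and main result concerns non-amenable groups. Its statement requires the notions of admissible measures and $p$-harmonic functions. Let $G$ be a countable group and $1<p<\infty$. A probability measure $\mu$ on $G$ is \emph{admissible} if it is symmetric and its support generates $G$. For a bounded function $u:G\to\R$, put
\begin{align*}
\Delta_{p,\mu}u(x):=\sum_{g\in G}\mu(g)\,|u(xg)-u(x)|^{p-2}\big(u(xg)-u(x)\big).
\end{align*}
For example, $G=\Z^n$ and $\mu(g)=c|g|^{-n-ps}$, $g\neq0$, give the discrete fractional $p$-Laplacian. We call $u$ \emph{$p$-harmonic} if $\Delta_{p,\mu}u=0$ on $G$. The pair $(G,\mu)$ is \emph{$p$-Liouville} if all its bounded $p$-harmonic functions are constant.

By a theorem of Furstenberg \cite{F}, if $(G,\mu)$ is $2$-Liouville for some admissible $\mu$, then $G$ is amenable; see \cite{LS} for the version on Riemannian coverings. We show that this holds for no other exponent.

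\begin{thm}\label{thm:main}
Every countable group embeds in a finitely generated group $G$ which carries an admissible measure $\mu$ such that $(G,\mu)$ is $p$-Liouville for all $p\in(1,\infty)\setminus\{2\}$.
\end{thm}

Embedding a free group of rank two and using Furstenberg's theorem for $p=2$, we obtain the following.

\begin{cor}
There are a finitely generated non-amenable group $G$ and an admissible measure $\mu$ such that $(G,\mu)$ is $p$-Liouville if and only if $p\neq2$.
\end{cor}

To our knowledge, the validity of Furstenberg's theorem had not been decided for any $p\neq2$. Much of the work on $p$-harmonic functions on groups deals with functions of finite energy, through the first $\ell^p$-cohomology, see \cite{BMV,P,G}. The closest earlier phenomenon is the failure of subadditivity for nonlinear harmonic measure, found by Kaufman, Llorente and Wu \cite{KLW} on directed trees and, building on work of Wolff, by Llorente, Manfredi and Wu \cite{LMW} in the half-plane. We point out that the measure in Theorem \ref{thm:main} has infinite support. We do not settle whether a finitely supported example exists.

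The second result concerns the converse of Furstenberg's theorem, which is due to Kaimanovich and Vershik \cite{KV} and Rosenblatt \cite{R} for $p=2$. It survives for every exponent.

\begin{thm}\label{thm:amenable}
Every countable amenable group $G$ carries an admissible measure $\mu$ of full support such that $(G,\mu)$ is $p$-Liouville for all $1<p<\infty$.
\end{thm}

The third result describes the groups on which the Liouville property holds for all measures. A group is \emph{ICC} if it is non-trivial and each of its non-trivial elements has infinitely many conjugates.

\begin{thm}\label{thm:CD}
Let $G$ be a countable group.
\begin{enumerate}
\item[(a)] If $G$ has no ICC quotient, then $(G,\mu)$ is $p$-Liouville for all admissible $\mu$ and all $1<p<\infty$.
\item[(b)] If $G$ has an ICC quotient, then there is an admissible $\mu$ of full support such that $(G,\mu)$ is not $p$-Liouville for any $1<p<\infty$.
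\end{enumerate}
\end{thm}

A finitely generated group has no ICC quotient exactly when it is virtually nilpotent, see \cite[Thm. 2]{M} and \cite[Thm. 2]{DM}. This gives the next corollary.

\begin{cor}
Fix $1<p<\infty$. A finitely generated group is $p$-Liouville for all admissible measures if and only if it is virtually nilpotent.
\end{cor}

For $p=2$, part (a) extends the Choquet--Deny theorem \cite{CD} and is proved in \cite{LZ,J}, while part (b) is the theorem of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}, see also \cite{EK}. For $p\neq2$, the Harnack inequality of Holopainen and Soardi \cite{HS} covers Cayley graphs of virtually nilpotent groups, whereas (a) needs no condition on the tail of $\mu$. In (b), we use the switching elements of \cite{FHTV,EK} and a measure of the same type as theirs, and we replace their random walk estimates by barriers.

The obstacle in Theorem \ref{thm:main} is that a solution may oscillate in many directions that we do not control, and this changes the coefficients of the equation. We overcome it by showing that $\sqrt{w_1}+\sqrt{w_2}$, for any two positive solutions $w_1,w_2$, satisfies a scalar inequality with the exponents $p-1$ and $p/2$. For $p\neq2$, both exponents lie strictly on the same side of $1$. This allows us to build finite trees with arbitrarily many labels, in which each label can be reached from the root at a bounded cost. We then realize these trees inside the conjugacy classes of a wreath product.

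The paper is arranged as follows. Section \ref{sec:prelim} contains the notions of solutions and the scalar inequality. The trees are built in Section \ref{sec:trees}. In Section \ref{sec:liouville}, we construct the measures of Theorems \ref{thm:main} and \ref{thm:amenable}. Theorem \ref{thm:CD} is proved in Section \ref{sec:CD}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $G$ is a countable group with identity $e$, $1<p<\infty$, and $\phi(t):=|t|^{p-2}t$. In this section, $\mu$ is a probability measure on $G$.

\subsection{Notions of solutions}
A bounded function $u$ is a \emph{subsolution} if $\Delta_{p,\mu}u\geq0$ and a \emph{supersolution} if $\Delta_{p,\mu}u\leq0$. If $u$ is $p$-harmonic, then so are $au+b$, for $a,b\in\R$, and the left translates $x\mapsto u(hx)$. By dominated convergence, pointwise limits of uniformly bounded $p$-harmonic functions are $p$-harmonic. We also need Perron's method.

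\begin{prop}\label{prop:perron}
If $v$ is a subsolution, $w$ is a supersolution and $v\leq w$, then there is a $p$-harmonic function $u$ with $v\leq u\leq w$.
\end{prop}
\begin{proof}
Let $u$ be the supremum of all subsolutions $f$ with $v\leq f\leq w$. Each such $f$ satisfies $\sum_g\mu(g)\phi(u(xg)-f(x))\geq0$. Letting $f(x)\to u(x)$ shows that $u$ is a subsolution. Suppose that $\Delta_{p,\mu}u(x)>0$. Then $u(x)<w(x)$, because equality would give $\Delta_{p,\mu}u(x)\leq\Delta_{p,\mu}w(x)\leq0$. Raising the value $u(x)$ slightly now gives a larger subsolution below $w$, a contradiction.
\end{proof}

\subsection{An inequality for pairs of solutions}

\begin{defn}
A \emph{gauge} is a function
\begin{align*}
\Psi(t)=\begin{cases}\min\{t^\alpha,t^\beta\},& t\geq0,\\ -A|t|^\beta,& -1\leq t<0,\end{cases}
\end{align*}
where $0<\beta\leq\alpha$ and $A\geq1$ are rational. It is \emph{favorable} if $\alpha<1$ or $\beta>1$.
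\end{defn}

There are countably many gauges. Each is continuous, strictly increasing and unbounded, with $\Psi\geq-A$ and $\Psi(1)=1$. Given a gauge $\Psi$ and a function $W:G\to(0,\infty)$, we write
\begin{align*}
Q(x,g):=\Psi\Big(\frac{W(xg)}{W(x)}-1\Big).
\end{align*}

\begin{defn}
For a gauge $\Psi$, $h\in G$ and an integer $k\geq1$, the class $\W(\mu,\Psi,h,k)$ consists of all $W:G\to(0,\infty)$ such that $\sup W\leq k\inf W$ and, for all $x\in G$,
\begin{align}
\sum_{g\in G}\mu(g)Q(x,g)&\leq0,\label{eq:super}\\
W(x)+W(hx)&\geq1.\label{eq:pair}
\end{align}
\end{defn}

The next lemma reduces the Liouville property to a lower bound for $W(e)$ that is independent of $h$ and $k$.

\begin{lem}\label{lem:key}
There is a gauge $\Psi_p$, depending only on $p$ and favorable if $p\neq2$, with the following property. Let $u:G\to[0,1]$ be $p$-harmonic, with $u(e)\leq\epsilon$ and $u(h)\geq1-\epsilon$ for some $\epsilon>0$ and $h\in G$. Then there are $k$ and $W\in\W(\mu,\Psi_p,h,k)$ with $W(e)\leq3\sqrt\epsilon$.
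\end{lem}
\begin{proof}
Consider the positive $p$-harmonic functions $w_1(x):=u(x)+\epsilon$ and $w_2(x):=1-u(hx)+\epsilon$, and let $W:=\sqrt{w_1}+\sqrt{w_2}$. Then $W$ is bounded above and away from zero, and $W(e)\leq3\sqrt\epsilon$. Since $W(x)\geq1-u(hx)$ and $W(hx)\geq u(hx)$, we have \eqref{eq:pair}.

To prove \eqref{eq:super}, fix $x$ and, for $g\in G$ and $i=1,2$, set
\begin{align*}
a_i:=\frac{\sqrt{w_i(xg)}-\sqrt{w_i(x)}}{W(x)}>-1,\qquad P_i:=a_i+\frac{a_i^2}{2}.
\end{align*}
As $\sqrt{w_i(x)}\leq W(x)$,
\begin{align*}
w_i(xg)-w_i(x)=2\sqrt{w_i(x)}\,W(x)a_i+W(x)^2a_i^2\geq2\sqrt{w_i(x)}\,W(x)P_i.
\end{align*}
The equation for $w_i$ and the homogeneity of $\phi$ give $\sum_g\mu(g)\phi(P_i)\leq0$. Put $t:=a_1+a_2=W(xg)/W(x)-1$. It is therefore enough to find $\Psi_p$ and $c>0$, depending only on $p$, with
\begin{align}\label{eq:pointwise}
\phi(P_1)+\phi(P_2)\geq c\,\Psi_p(t).
\end{align}

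Let $q:=(a_1^2+a_2^2)/2$, $X:=P_1+P_2=t+q$ and $Y:=|P_1|+|P_2|$. Then
\begin{align*}
|X|\leq Y\leq2\sqrt q+q.
\end{align*}
If $Y=0$, then $t=0$ and \eqref{eq:pointwise} is trivial. Otherwise, $\phi(P_1)+\phi(P_2)$ equals $XY^{p-2}$ times a factor between two positive constants $c_p\leq C_p$. Indeed, by homogeneity we may take $Y=1$, and there the quotient extends to a positive continuous function.

Suppose that $t\geq0$. Then $X\geq t$ and $X\geq q$, so $X\leq Y\leq3\max\{X,\sqrt X\}$. Using the lower bound for $Y$ when $p\geq2$ and the upper bound when $p<2$, we get
\begin{align*}
XY^{p-2}\geq\tfrac13\min\{X^{p-1},X^{p/2}\}\geq\tfrac13\min\{t^{p-1},t^{p/2}\}.
\end{align*}
Suppose that $t<0$. If $X\geq0$, then the left side of \eqref{eq:pointwise} is non-negative. If $X<0$, then $q<|t|<1$ and $|X|\leq|t|$, so $|X|\leq Y\leq3\sqrt{|t|}$. Using the lower bound for $Y$ when $p\leq2$ and the upper bound when $p>2$, we get
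\begin{align*}
|X|Y^{p-2}\leq3^p\max\{|t|^{p-1},|t|^{p/2}\}.
\end{align*}
Hence \eqref{eq:pointwise} holds with $c=c_p/3$ and any rational numbers
\begin{align*}
\alpha\geq\max\{p-1,p/2\},\qquad0<\beta\leq\min\{p-1,p/2\},\qquad A\geq3^{p+1}C_p/c_p.
\end{align*}
We can take $\alpha<1$ if $p<2$, and $\beta>1$ if $p>2$.
\end{proof}

\subsection{Approximate minimum points}
We apply \eqref{eq:super} at points given by a discrete form of Ekeland's principle \cite{E}.

\begin{lem}\label{lem:descent}
For every gauge $\Psi$, $k\geq1$ and $0<\eta<1$, there is a positive integer $R=R(\Psi,k,\eta)$ with the following property. Let $W:G\to(0,\infty)$ satisfy $\sup W\leq k\inf W$, and let a set $M(x)\subset G$ be given for every $x\in G$. Then, from any point $x_0$, there is a path $x_0,\dots,x_r=y$ with $r\leq R$ and $x_{j+1}\in x_jM(x_j)$, such that
\begin{align*}
W(y)\leq W(x_0),\qquad Q(y,g)\geq-\eta\quad\text{for all }g\in M(y).
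\end{align*}
\end{lem}
\begin{proof}
Define $\theta\in(0,1)$ by $\Psi(\theta-1)=-\eta$, and choose $R\geq1$ with $\theta^R\leq1/k$. As long as some $g\in M(x_j)$ satisfies $W(x_jg)<\theta W(x_j)$, put $x_{j+1}:=x_jg$. This must stop, since $R$ such steps would give $W(x_R)<\inf W$.
\end{proof}

\section{Barriers on finite trees}\label{sec:trees}
This section contains the step that fails for $p=2$. The root of a tree is denoted by $o$, the depth of a vertex $v$ by $|v|$, and the set of its children by $C(v)$. The point of the next proposition is that $c$ does not depend on $D$.

\begin{prop}\label{prop:tree}
For every favorable gauge $\Psi$ there is $c=c(\Psi)>0$ with the following property. For every finite non-empty set $D$, there are a finite rooted tree $T$ whose leaves all have the same depth $m\geq1$, a label $\lambda(v)\in D$ for each leaf $v$, and $\kappa>0$, such that each $s\in D$ admits a function $\psi:T\to[0,1]$ satisfying:
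\begin{enumerate}
\item[(i)] $\psi(o)\geq c$;
\item[(ii)] $\psi(v)=0$ at every leaf $v$ with $\lambda(v)\neq s$;
\item[(iii)] if $v$ is not a leaf and $\psi(v)>0$, then
\begin{align*}
\sum_{w\in C(v)}\Psi\Big(\frac{\psi(w)}{\psi(v)}-1\Big)\geq\kappa.
\end{align*}
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to obtain (iii) with $\kappa=0$. Indeed, every $v$ in (iii) then has a child with $\psi(w)>0$. Replacing $\psi(v)$ by $2^{|v|/m-1}\psi(v)$ therefore makes each of the finitely many sums positive, and only halves $c$. We may also assume that $|D|=2^r$ with $r\geq1$, since the labels can be composed with a surjection.

\emph{Case $\alpha<1$.} The vertices of $T$ are the sequences of at most $|D|-1$ distinct elements of $D$, and a child is obtained by appending one element. A leaf is labelled by the element that it omits.

For $j\geq2$, define $\eta_j>0$ by $\Psi(\eta_j)=A/(j-1)$. For large $j$ we have $\eta_j=(A/(j-1))^{1/\alpha}$, so
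\begin{align*}
c:=\prod_{j=2}^\infty(1+\eta_j)^{-1}>0.
\end{align*}
Put $\psi(v):=0$ if $s$ occurs in $v$. Otherwise, put $\psi(v):=\prod_{i=2}^{j}(1+\eta_i)^{-1}$, where $j=|D|-|v|$. Then (i) and (ii) hold. In (iii), the ratio $\psi(w)/\psi(v)$ is $0$ for one child and $1+\eta_j$ for the other $j-1$ children. The sum is thus $(j-1)\Psi(\eta_j)-A=0$.

\emph{Case $\beta>1$.} Consider the following procedure, whose first pile is $D$. A round starts with a pile of $2n$ elements, and $n$ distinct elements are drawn from it one at a time. The drawn elements form the pile of the next round. The procedure ends when the pile has one element. The vertices of $T$ are the possible histories of draws, a child corresponds to one more draw, and a leaf is labelled by the element of the last pile.

For $n=1,2,4,\dots$, define $\eta_n>0$ and $B_n$ by
\begin{align*}
\Psi(\eta_n)=2An^{1-\beta},\qquad B_1=1,\qquad B_{2n}=\frac{B_n}{1+\eta_n}.
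\end{align*}
For large $n$ we have $\eta_n=(2An^{1-\beta})^{1/\alpha}$, which is summable over the powers of two. Hence $c:=\inf_nB_n>0$.

At a leaf, let $\psi$ be $1$ if the label is $s$ and $0$ otherwise. Any other vertex $v$ belongs to a round that started with $2n$ elements, of which $j$ have been drawn, $0\leq j<n$. Put
\begin{align*}
\psi(v):=\begin{cases}
0,&\text{if $s$ was discarded in an earlier round},\\
B_n,&\text{if $s$ has been drawn in this round},\\
B_{2n}(1-j/n),&\text{otherwise}.
\end{cases}
\end{align*}
For $j=n$, this formula agrees with the value assigned at the start of the next round, or at a leaf. Clearly (i) and (ii) hold. In the second case of the formula, all ratios in (iii) equal $1$, so the sum is zero. In the third case, the child in which $s$ is drawn has ratio
\begin{align*}
\frac{(1+\eta_n)n}{n-j}\geq1+\frac{n\eta_n}{n-j}.
\end{align*}
The other children, fewer than $2n$ in number, have ratio $1-1/(n-j)$. Since $\Psi(at)\geq a^\beta\Psi(t)$ for $a\geq1$ and $t\geq0$, the sum in (iii) is at least
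\begin{align*}
\Big(\frac{n}{n-j}\Big)^\beta2An^{1-\beta}-\frac{2nA}{(n-j)^\beta}=0,
\end{align*}
as required.
\end{proof}

\section{Construction of Liouville measures}\label{sec:liouville}
We now prove Theorems \ref{thm:main} and \ref{thm:amenable}. As in \cite{KV,R}, the measures are sums of finitely supported pieces, each chosen after the previous ones.

\subsection{The non-amenable case}
Every countable group embeds in a finitely generated group $F$, see \cite{HNN}. Consider the permutations of $\Z\times F$ of the form
\begin{align*}
s(n,f)=(\pi(n),c_nf),
\end{align*}
where $\pi$ is a permutation of $\Z$ and $c_n\in F$. The \emph{support} of $s$ is the set of $n\in\Z$ with $\pi(n)\neq n$ or $c_n\neq e$. Let $N$ be the group of all such $s$ with finite support. Elements with disjoint supports commute. We identify permutations of $\Z$ with the maps for which all $c_n=e$, and we let $\tau$ be the shift $n\mapsto n+1$. In this subsection,
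\begin{align*}
G:=N\rtimes\langle\tau\rangle.
\end{align*}
The elements supported in $\{0\}$ form a copy of $F$. This copy, the transposition $(0\ 1)$ and $\tau$ generate $G$, so $G$ is finitely generated.

If $s\in N$ is supported in a finite set $I$ and $j:I\to\Z$ is injective, let $j_*s\in N$ be the copy of $s$ on $j(I)$. It maps $(j(n),f)$ to $(j(\pi(n)),c_nf)$ for $n\in I$ and fixes all other points. For every permutation $g$ of $\Z$,
\begin{align}\label{eq:copy}
g\,(j_*s)\,g^{-1}=(g\circ j)_*s.
\end{align}

The following proposition provides one piece of the measure.

\begin{prop}\label{prop:stage}
For every favorable gauge $\Psi$ there is $c_*=c_*(\Psi)>0$ with the following property. Let $S\subset N\cup\{\tau,\tau^{-1}\}$ be finite, $h\in N$, $k\geq1$ and $0<a<1$. Then there are a finitely supported symmetric measure $\rho$ on $N$, of mass at most $2a$, and $\delta>0$ such that
\begin{align*}
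W(e)\geq c_*\qquad\text{for all }W\in\W(\mu,\Psi,h,k),
\end{align*}
whenever $\mu=\nu+\rho+\omega$ is a probability measure on $G$ with $\nu,\omega\geq0$, $\supp\nu\subset S$ and $\omega(G)\leq\delta$.
\end{prop}
\begin{proof}
We first construct $\rho$. Then we follow the conjugate $x^{-1}hx$ along a path on which $W$ stays below a constant multiple of $W(e)$.

\emph{Step 1: the measure $\rho$.} Let $R_1:=R(\Psi,k,a/3)$ be given by Lemma \ref{lem:descent}. Let $D\subset N$ be the finite set of all $g^{-1}hg$, where $g$ is a product of at most $R_1$ elements of $S$, the empty product included. Choose a finite non-empty set $I\subset\Z$ containing the supports of all elements of $D$ and of $S\cap N$. Let $c,T,m,\lambda,\kappa$ be given by Proposition \ref{prop:tree} for $D$. Choose first $K$ and then an integer $L$ with
\begin{align*}
K>(1+2A)\max\{1,1/\kappa\},\qquad L\geq\max\{3A,\,|T|K^{m+1}\},
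\end{align*}
where $|T|$ is the number of vertices. Set
\begin{gather*}
b_n:=aK^n/L\quad(0\leq n\leq m+1),\qquad\delta:=b_0,\\
R_2:=R(\Psi,k,b_0),\qquad Z:=L+(m+1)R_2.
\end{gather*}

Choose integers $q(v,i)$, for $v\in T$ and $i\in I$, such that the intervals $q(v,i)+[-Z,Z]$ are pairwise disjoint and disjoint from $I$. For integers $|z|\leq Z$ and $s\in D$, put
\begin{align*}
j_{v,z}(i):=q(v,i)+z,\qquad s_{v,z}:=(j_{v,z})_*s.
\end{align*}
The sets $j_{v,z}(I)$ are pairwise disjoint and disjoint from $I$. We use three kinds of elements of $N$.
\begin{itemize}
\item For $1\leq\ell\leq L$, the involution $\pi_\ell$ exchanges $i$ and $j_{o,\ell}(i)$ for all $i\in I$.
\item For a vertex $w\neq o$ with parent $v$, the involution $\sigma_w$ exchanges $j_{v,z}(i)$ and $j_{w,z}(i)$ for all $i\in I$ and $|z|\leq Z$.
\item Let $\Xi$ be the set of all families $\zeta=(\zeta(v,z))$ with values in $\{-1,0,1\}$, indexed by the leaves $v$ and the integers $|z|\leq Z$. For $\zeta\in\Xi$, let
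\begin{align*}
\gamma(\zeta):=\prod_{v,z}\big(\lambda(v)_{v,z}\big)^{\zeta(v,z)}.
\end{align*}
The factors commute, so $\gamma(-\zeta)=\gamma(\zeta)^{-1}$.
\end{itemize}
Writing $[g]$ for the unit mass at $g$, define
\begin{align}\label{eq:rho}
\rho:=b_0\sum_{\ell=1}^L[\pi_\ell]+\sum_{w\neq o}b_{|w|}[\sigma_w]+\frac{b_{m+1}}{|\Xi|}\sum_{\zeta\in\Xi}[\gamma(\zeta)].
\end{align}
This measure is symmetric, and its mass is at most $a+|T|b_{m+1}\leq2a$.

Now let $\mu$ and $W$ be as in the statement. Put $d(x):=x^{-1}hx$, so that
\begin{align*}
d(xg)=g^{-1}d(x)g,\qquad hx=x\,d(x).
\end{align*}
We always apply Lemma \ref{lem:descent} with
\begin{align*}
M(x):=S\cup\{g\in G:g\text{ commutes with }d(x)\}.
\end{align*}
At the resulting point $y$, we split the sum \eqref{eq:super} according to $\mu=\nu+\rho+\omega$ and \eqref{eq:rho}. Any collection of terms with $g\in M(y)$ contributes at least $-\eta$, since $\mu(G)=1$. The measure $\omega$ contributes at least $-A\delta$.

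\emph{Step 2: entering the tree.} Apply Lemma \ref{lem:descent} from $e$ with $\eta=a/3$. Each step either leaves $d$ unchanged or conjugates it by an element of $S$. Hence the resulting point $y$ satisfies $s:=d(y)\in D$ and $W(y)\leq W(e)$. All $\sigma_w$ and $\gamma(\zeta)$ are supported outside $I$, so they belong to $M(y)$. Thus \eqref{eq:super} gives
\begin{align*}
b_0\sum_{\ell=1}^LQ(y,\pi_\ell)\leq\frac a3+A\delta\leq\frac{2a}3<Lb_0.
\end{align*}
Therefore $Q(y,\pi_\ell)<1$ for some $\ell$, which gives $W(y\pi_\ell)\leq2W(e)$. By \eqref{eq:copy}, $d(y\pi_\ell)=s_{o,\ell}$.

\emph{Step 3: reaching a leaf.} Let $\psi$ be the function of Proposition \ref{prop:tree} for this $s$, and put $\Lambda:=2W(e)/c$. We claim that for each $0\leq n\leq m$ there are $x\in G$, a vertex $v$ of depth $n$, and an integer $z_0$ with
\begin{align}\label{eq:induction}
d(x)=s_{v,z_0},\qquad|z_0|\leq L+nR_2,\qquad W(x)\leq\Lambda\psi(v).
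\end{align}
Step 2 proves this for $n=0$.

Assume \eqref{eq:induction} for some $n\leq m$, and apply Lemma \ref{lem:descent} from $x$ with $\eta=b_0$. The elements of $S\cap N$ are supported in $I$, so they commute with every $s_{v,z}$. By \eqref{eq:copy}, conjugation by $\tau^{\pm1}$ changes the index $z$ by one. Consequently, we arrive at a point $y$ with
\begin{align}\label{eq:after}
d(y)=s_{v,z},\qquad|z|\leq L+(n+1)R_2\leq Z,\qquad W(y)\leq\Lambda\psi(v),
\end{align}
and $Q(y,g)\geq-b_0$ on $M(y)$. In particular, $\psi(v)>0$.

Let $n<m$. The elements in \eqref{eq:rho} whose supports meet $j_{v,z}(I)$ are the $\sigma_w$ with $w\in C(v)$, and at most one further element, of weight $b_n$. The latter is $\sigma_v$ if $v\neq o$, and it is $\pi_z$ if $v=o$ and $1\leq z\leq L$. All the others belong to $M(y)$. Hence \eqref{eq:super} gives
\begin{align*}
b_{n+1}\sum_{w\in C(v)}Q(y,\sigma_w)\leq b_0+Ab_n+A\delta\leq(1+2A)b_n<\kappa\,b_{n+1}.
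\end{align*}
Comparing with Proposition \ref{prop:tree}(iii), we find $w\in C(v)$ with
\begin{align*}
\frac{W(y\sigma_w)}{W(y)}<\frac{\psi(w)}{\psi(v)}.
\end{align*}
Then $W(y\sigma_w)\leq\Lambda\psi(w)$, and $d(y\sigma_w)=s_{w,z}$ by \eqref{eq:copy}. This proves \eqref{eq:induction} for $n+1$.

\emph{Step 4: the estimate at the leaf.} For $n=m$, Step 3 gives a point $y$ satisfying \eqref{eq:after} at a leaf $v$. Since $0<\psi(v)\leq1$, we have $\lambda(v)=s$ and $W(y)\leq\Lambda$. The factor of $\gamma(\zeta)$ with index $(v,z)$ is thus a power of $d(y)$. It follows that all elements in \eqref{eq:rho}, except possibly $\sigma_v$, belong to $M(y)$.

If $\zeta(v,z)=0$, let $\zeta'$ be obtained from $\zeta$ by changing this entry to $1$. Then
\begin{align*}
y\gamma(\zeta')=y\,d(y)\gamma(\zeta)=h\,y\gamma(\zeta).
\end{align*}
By \eqref{eq:pair}, one of $W(y\gamma(\zeta))$ and $W(y\gamma(\zeta'))$ is at least $1/2$. There are $|\Xi|/3$ disjoint pairs $\{\zeta,\zeta'\}$. Selecting one such member from each pair and using \eqref{eq:super}, we obtain
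\begin{align*}
\frac{b_{m+1}}3\,\Psi\Big(\frac1{2\Lambda}-1\Big)\leq b_0+Ab_m+A\delta\leq b_{m+1}.
\end{align*}
Therefore
\begin{align*}
W(e)=\frac{c\Lambda}2\geq\frac{c}{4\,(1+\Psi^{-1}(3))}=:c_*,
\end{align*}
and $c_*$ depends only on $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu_0$ be the uniform probability measure on a finite symmetric generating set $S_0\subset N\cup\{\tau,\tau^{-1}\}$ of $G$, with $\tau\in S_0$. Enumerate all triples $(\Psi,h,k)$, where $\Psi$ is a favorable gauge, $h\in N$ and $k$ is a positive integer. For $n=1,2,\dots$, let $\rho_n$ and $\delta_n$ be given by Proposition \ref{prop:stage} for the $n$-th triple and
\begin{align*}
S=S_0\cup\bigcup_{j<n}\supp\rho_j,\qquad a=2^{-n-2}\min\{1,\delta_1,\dots,\delta_{n-1}\}.
\end{align*}
Then $\sum_{n\geq1}\rho_n(G)\leq1/2$ and $\sum_{j>n}\rho_j(G)\leq\delta_n$. The measure
\begin{align*}
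\mu:=\Big(1-\sum_{n\geq1}\rho_n(G)\Big)\nu_0+\sum_{n\geq1}\rho_n
\end{align*}
is admissible. Applying Proposition \ref{prop:stage} with $\omega=\sum_{j>n}\rho_j$, we get, for every triple,
\begin{align}\label{eq:lower}
W(e)\geq c_*(\Psi)\qquad\text{for all }W\in\W(\mu,\Psi,h,k).
\end{align}

Let $p\neq2$, and suppose that $u$ is a non-constant bounded $p$-harmonic function. We normalize it so that $\inf u=0$ and $\sup u=1$. Let $U(n)$ be the supremum of $u$ on the coset $N\tau^n$. Since $\mu$ is supported in $N\cup\{\tau,\tau^{-1}\}$, the equation at $x\in N\tau^n$ gives
\begin{align*}
0\leq{}&\mu(\tau)\big[\phi(U(n+1)-u(x))+\phi(U(n-1)-u(x))\big]\\
&+\mu(N)\,\phi(U(n)-u(x)).
\end{align*}
Letting $u(x)\to U(n)$, we obtain $U(n+1)+U(n-1)\geq2U(n)$. A bounded convex function on $\Z$ is constant, so $\sup_Nu=1$. The same argument for $-u$ gives $\inf_Nu=0$.

Given $\epsilon>0$, choose $x,x'\in N$ with $u(x)\leq\epsilon$ and $u(x')\geq1-\epsilon$. Apply Lemma \ref{lem:key} to the translate $u(x\,\cdot)$ and $h=x^{-1}x'\in N$. Since $\Psi_p$ is favorable, \eqref{eq:lower} gives $c_*(\Psi_p)\leq3\sqrt\epsilon$. This is false for small $\epsilon$.
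\end{proof}

\subsection{The amenable case}
Here F\o lner sets take the place of the trees, and the gauge need not be favorable.

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
Enumerate all triples $(\Psi,h,k)$, where $\Psi$ is any gauge, $h\in G$ and $k$ is a positive integer. We define finitely supported symmetric probability measures $\rho_n$ recursively. Let $(\Psi,h,k)$ be the $n$-th triple and $S_n:=\bigcup_{j<n}\supp\rho_j$. Let $D_n$ be the finite set of all $g^{-1}hg$, where $g$ is a product of at most $R(\Psi,k,2^{-n})$ elements of $S_n$. By F\o lner's criterion, there is a finite non-empty set $E_n\subset G$ with $|E_n\cap d^{-1}E_n|\geq|E_n|/2$ for all $d\in D_n$. Let $\rho_n$ be the average of the uniform probability measures on $E_n$, $E_n^{-1}$ and $\{h,h^{-1}\}$. The measure $\mu:=\sum_{n\geq1}2^{-n}\rho_n$ is admissible and has full support.

Let $(\Psi,h,k)$ be the $n$-th triple and $W\in\W(\mu,\Psi,h,k)$, with $W(e)\leq1/2$. Apply Lemma \ref{lem:descent} from $e$ with $M(x)=S_n$ and $\eta=2^{-n}$. We get a point $y$ with $W(y)\leq W(e)$ and $d:=y^{-1}hy\in D_n$. By \eqref{eq:pair}, $W(yg)+W(ydg)\geq1$ for all $g\in E_n\cap d^{-1}E_n$. Each element of $E_n$ occurs in at most two of the pairs $(g,dg)$. Hence $W(yg)\geq1/2$ for at least $|E_n|/4$ elements $g\in E_n$, and \eqref{eq:super} yields
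\begin{align*}
\frac{2^{-n}}{12}\,\Psi\Big(\frac1{2W(e)}-1\Big)\leq2^{-n}+A\sum_{j\geq n}2^{-j}=(1+2A)2^{-n}.
\end{align*}
Thus $W(e)$ has a positive lower bound depending only on $\Psi$. If there were a non-constant bounded $p$-harmonic function, then Lemma \ref{lem:key}, applied to its normalized translates, would contradict this bound for $\Psi=\Psi_p$.
\end{proof}

\section{Choquet--Deny problem}\label{sec:CD}
In this section, we prove Theorem \ref{thm:CD}. For part (a), we adapt the classical translation and compactness argument for abelian groups, see \cite[\S24]{S}.

\begin{proof}[Proof of Theorem \ref{thm:CD}(a)]
Let $H$ be the set of $h\in G$ such that $u(h\,\cdot)=u$ for all bounded $p$-harmonic $u$. Since this class of functions is invariant under left translations, $H$ is a normal subgroup. We must show that $H=G$. Suppose not. After passing to $G/H$ and the image of $\mu$, we may assume that $H=\{e\}\neq G$. As $G$ is not ICC, some $h\neq e$ has finitely many conjugates.

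Let $u$ be bounded and $p$-harmonic. Put $b:=\sup_x\,(u(hx)-u(x))$, and let $x_n$ be a maximizing sequence. Along a subsequence, $x_n^{-1}hx_n$ equals a fixed element $h'$, and $u(x_n\,\cdot)$ converges pointwise to a bounded $p$-harmonic function $v$. Then
\begin{align*}
v(h'x)-v(x)\leq b\qquad\text{for all }x\in G,
\end{align*}
with equality at $e$. If equality holds at $x$, then $v(h'xg)-v(h'x)\leq v(xg)-v(x)$ for all $g$. Subtracting the equations at $x$ and $h'x$ shows that equality also holds at $xg$ for all $g\in\supp\mu$. Hence it holds everywhere, so $v((h')^n)=v(e)+nb$, and $b=0$ by boundedness. Applying this to $-u$ as well, we get $u(h\,\cdot)=u$. Thus $h\in H$, a contradiction.
\end{proof}

For part (b), we need the super-switching elements constructed in \cite{FHTV} for amenable ICC groups and in \cite{EK} for all ICC groups. We include a short proof of their existence. As in \cite{EK}, we use Neumann's lemma \cite{N}: a group is never a finite union of cosets of subgroups of infinite index.

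\begin{lem}\label{lem:switch}
Let $G$ be ICC and let $X\subset G$ be finite. There is $g\notin X$ such that $g^{\pm1}xg^{\pm1}\notin X$ for all $x\in X\setminus\{e\}$ and all four choices of signs.
\end{lem}
\begin{proof}
It suffices to find $g\notin X$ with $gXg^{-1}\cap X\subset\{e\}$ and $gXg\cap X=\emptyset$. Fix $|X|^2+1$ distinct elements $a_i\in G$. For $x,y\in X$ and $i\neq j$, consider the following equations in $b$:
\begin{gather*}
a_ib=x,\qquad(a_ib)x(a_ib)^{-1}=y\quad(x\neq e),\\
(bx)\,a_ia_j^{-1}(bx)^{-1}=a_i^{-1}a_j.
\end{gather*}
Each solution set is empty, a point, or a coset of the centralizer of a non-trivial element. By Neumann's lemma, some $b$ solves none of these equations. Every $g=a_ib$ then meets the first two requirements. If none met the third, two indices $i\neq j$ would share a pair $x,y\in X$ with $bxa_ib=a_i^{-1}y$ and $bxa_jb=a_j^{-1}y$. Multiplying the first identity by the inverse of the second gives the last equation above, a contradiction.
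\end{proof}

The proof below produces two bounded non-negative subsolutions with disjoint supports. This is the method of massive sets of Grigor'yan and Holopainen; see \cite{H} for a version on weighted graphs.

\begin{proof}[Proof of Theorem \ref{thm:CD}(b)]
A symmetric probability measure of full support on a quotient lifts to one on $G$, and $p$-harmonic functions pull back. So we may assume that $G=\{s_1,s_2,\dots\}$ is ICC.

We construct elements $g_k$ and disjoint finite sets $E_k^+,E_k^-$, starting from two different singletons $E_1^+,E_1^-$. At step $k$, put
\begin{align*}
S_k:=\{e\}\cup\{s_j^{\pm1}:j\leq k\}\cup\{g_j^{\pm1}:j<k\},
\end{align*}
and let $B_k$ be the set of products of $2^k$ elements of $S_k$. Let $Y$ be a finite symmetric set containing $E_k^+\cup E_k^-\cup B_k$. Choose $g_k$ by Lemma \ref{lem:switch} for the product set $X=YYY$, and define
\begin{align*}
A_k^\pm:=E_k^\pm\{g_k,g_k^{-1}\}B_k,\qquad E_{k+1}^\pm:=E_k^\pm\cup A_k^\pm.
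\end{align*}
Since $g_k^{\pm1}\notin X$, both $A_k^+$ and $A_k^-$ are disjoint from $E_k^+\cup E_k^-$. A common point of $A_k^+$ and $A_k^-$ would give $g_k^{\pm1}xg_k^{\pm1}\in X$ for some signs and some $x\in(E_k^-)^{-1}E_k^+\subset X\setminus\{e\}$, which is excluded. Hence $E_{k+1}^+\cap E_{k+1}^-=\emptyset$, and all the sets $A_k^+,A_k^-$, $k\geq1$, are pairwise disjoint. With a normalizing constant $c>0$, let
\begin{align*}
\mu:=c\sum_{k\geq1}\Big(k^{-2}\big([g_k]+[g_k^{-1}]\big)+2^{-k}\big([s_k]+[s_k^{-1}]\big)\Big).
\end{align*}

Now fix $p$ and put $\epsilon_k:=k^{-1/(2(p-1))}$. Let $\ell_k(x)$ be the least $n\geq0$ with $x\in E_k^+\{g_k,g_k^{-1}\}S_k^n$, or $\infty$ if there is none. For an integer $k_0$ to be chosen, define
\begin{align*}
v_k:=\max\{1-\epsilon_k-2^{-k}\ell_k,\,0\},\qquad v^+:=\sum_{k\geq k_0}v_k.
\end{align*}
Since $v_k$ is supported in $A_k^+$, we have $0\leq v^+\leq1$ and $\sup v^+=1$.

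We check that $v^+$ is a subsolution. This is clear where $v^+=0$. Suppose that $v^+(x)=v_k(x)>0$. For $g\in S_k$, we have $v^+(xg)-v^+(x)\geq-2^{-k}$. For $j>k$, we have $x\in E_j^+$, and so
\begin{align*}
v^+(xg_j^{\pm1})-v^+(x)\geq\epsilon_k-\epsilon_j\geq0.
\end{align*}
The increments along $g_k^{\pm1}$ and along $s_j^{\pm1}$, $j>k$, are at least $-1$. Therefore
\begin{align*}
\Delta_{p,\mu}v^+(x)\geq2c\,(\epsilon_k-\epsilon_{2k})^{p-1}\sum_{j\geq2k}j^{-2}-2^{-k(p-1)}-2c\,(k^{-2}+2^{-k}).
\end{align*}
The first term is at least $c'k^{-3/2}$, with $c'>0$ independent of $k$. The right side is thus positive for all $k\geq k_0$, once $k_0$ is large.

In the same way, the sets $E_k^-$ give a subsolution $v^-$ with $0\leq v^-\leq1$ and $\sup v^-=1$. The supports of $v^+$ and $v^-$ are disjoint, so $v^+\leq1-v^-$. Proposition \ref{prop:perron} gives a $p$-harmonic function $u$ with $v^+\leq u\leq1-v^-$. Then $\sup u=1$ and $\inf u=0$, so $u$ is bounded and not constant.
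\end{proof}

\end{document}
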